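# Unbalanced CNF Formulas Become Unsatisfiable Where the Local Lemma Stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(k,s,t)$-formula is a $k$-CNF formula in which every variable occurs at most $s$ times positively and at most $t$ times negatively. For $s=a^k$ with $1<a<2$, we determine the largest $t$ for which all such formulas are satisfiable, up to a factor polynomial in $k$. The previously known bounds were exponentially far apart for every such $a$. The threshold is $\beta(a)^k$ for an explicit function $\beta$, and $\beta(a)=2$ for all $a\ge\sqrt2$. Thus there are unsatisfiable $k$-CNF formulas in which every variable occurs about $2^k$ times negatively, but only about $2^{k/2}$ times positively. The same construction gives unsatisfiable $k$-CNF formulas in which no variable causes more than $2.21^k$ conflicts. The previous bound was $O(3.01^k)$.

## 1. Introduction

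How often must the variables of an unsatisfiable formula occur? If all clauses have size $k$ and we ignore signs, the answer is well known: some variable occurs roughly $2^k$ times. But signs matter. A formula without positive literals is satisfiable, however often its variables occur. So one expects a trade-off, in which a formula that is stingy with positive occurrences pays for this with negative ones. We determine the price.

A *literal* is a variable $x$ (positive) or its negation $\bar x$ (negative). A *clause* is a disjunction of literals over distinct variables, and a *$k$-CNF formula* is a conjunction of clauses with exactly $k$ literals each. We write $\mathrm{occ}_F(u)$ for the number of clauses of $F$ containing the literal $u$. A *$(k,s,t)$-formula* is a $k$-CNF formula $F$ with $\mathrm{occ}_F(x)\le s$ and $\mathrm{occ}_F(\bar x)\le t$ for every variable $x$. The roles of $s$ and $t$ are symmetric, and we think of $s$ as the smaller one. Let $f_k(s)$ be the largest integer $t$ such that every $(k,s,t)$-formula is satisfiable.

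*Example.* All $2^k$ clauses over $k$ variables form an unsatisfiable $(k,2^{k-1},2^{k-1})$-formula. At the other extreme, take $k$ disjoint clauses of positive literals, and add the $k^k$ clauses of negative literals that pick one variable from each of them. This is an unsatisfiable $(k,1,k^{k-1})$-formula.

The trade-off was studied by Scheder and Zumstein [10] (see also [9]) for $s=a^k$ and $t=b^k$. Up to polynomial factors, they showed that all $(k,s,t)$-formulas are satisfiable if $a<\sqrt2$ and $b\le a^2/\sqrt{a^2-1}$, and that unsatisfiable ones exist if $b\ge a/(a-1)$. For $a=1.05$, this places the critical $b$ between $3.44$ and $21$. We close this gap. For $1<s\le 2^k$, define

$$
T_k(s):=\max\Big\{\,q^{-r}(1-q)^{-(k-r)}\ \Big|\ \tfrac12\le q<1,\ \ 0<r\le k,\ \ q^{-r}=s\,\Big\},
$$

where $q$ and $r$ are real numbers. Choosing $q=\frac12$ shows that $T_k(s)\ge 2^k$.

**Theorem 1.1.** *Let $k\ge2$ and $s\ge1$.*

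*(i) If $8ks\le 2^k$ and $t\le \frac{1}{8k}T_k(8ks)$, then every $(k,s,t)$-formula is satisfiable.*

*(ii) If $2\le \frac{s}{12k^3}\le 2^k$ and $t\ge 288k^7\,T_k\big(\frac{s}{12k^3}\big)$, then there is an unsatisfiable $(k,s,t)$-formula.*

The maximum can be computed. For $\sqrt2\le a<2$, set $\beta(a):=2$. For $1<a<\sqrt2$, define $\beta(a)$ by the curve

$$
\ln a=\frac{q\ln^2 q}{H},\qquad \ln\beta(a)=\frac{q\ln^2q+p\ln^2p}{H},\qquad \tfrac12<q<1, \tag{1}
$$

where $p=1-q$ and $H=-q\ln q-p\ln p$. We will see that the first equation has exactly one solution $q$.

**Theorem 1.2.** *For every $1<a<2$ there is a constant $c$ such that for all sufficiently large $k$,*
$$
k^{-c}\beta(a)^k\ \le\ f_k(a^k)\ \le\ k^{c}\beta(a)^k .
$$

For example, $\beta(1.05)\approx3.97$ and $\beta(1.2)\approx2.20$. The flat part of $\beta$ may come as a surprise. Starting from the first formula in our example, one can lower the number of positive occurrences from about $2^k$ to about $2^{k/2}$, at a merely polynomial cost in negative ones.

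### 1.1 Conflicts

Two clauses are in *conflict* if one contains $x$ and the other contains $\bar x$, for some variable $x$. We say that $x$ *causes* $\mathrm{occ}_F(x)\cdot\mathrm{occ}_F(\bar x)$ conflicts. The Lopsided Local Lemma [4] implies that every unsatisfiable $k$-CNF formula has a variable causing $\Omega(2^k/k)$ conflicts. Balanced formulas give an upper bound of roughly $4^k$, and Scheder and Zumstein [10] improved this to $O(3.01^k)$.

Theorem 1.2 with $a=\sqrt2$ already yields $O(2.83^k)$. We can do much better, because different variables may now be unbalanced to different degrees.

**Theorem 1.3.** *For all sufficiently large $k$, there is an unsatisfiable $k$-CNF formula in which every variable causes at most $2.21^k$ conflicts.*

In contrast to Theorem 1.2, this comes without a matching lower bound.

### 1.2 Related Work

Let $f(k)$ be the largest $d$ such that every $k$-CNF formula with at most $d$ occurrences per variable, regardless of sign, is satisfiable. Tovey [11] started the study of this function. Kratochvíl, Savický and Tuza [7] derived $f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lovász Local Lemma. They also showed, for $k\ge3$, that satisfiability becomes NP-complete once $f(k)+1$ occurrences are allowed. Gebauer, Szabó and Tardos [6] proved that $f(k)=(2/e+o(1))2^k/k$, so the Local Lemma is tight for this problem. Our results say the same, with polynomial precision, when the two signs are bounded separately.

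Part (i) of Theorem 1.1 uses known ideas. One deletes frequent literals from clauses before applying the Local Lemma. This goes back to Erdős and Lovász [3], and Scheder [8] used it for linear CNF formulas. Scheder and Zumstein [10] combined it with a biased random assignment. Their satisfiability bound corresponds to $r=k/2$ in the definition of $T_k$, and all we do is optimize over $r$.

The main new ingredient is the construction behind part (ii). Its building blocks are random set systems, as in Erdős's bound for Property B [2] and in [10]. In [10], short clauses are simulated by splitting on fresh variables, and one unbalanced formula is built from them. We instead use each unbalanced formula to simulate a still shorter clause, and feed the result back into the construction.

## 2. Lower and Upper Bounds

We need the following form of the Local Lemma.

**Lemma 2.1** ([3], see also [1]). *Consider finitely many events, each determined by some of a set of independent random variables. Suppose that for every event $A$, the probabilities of the events sharing a variable with $A$, including $A$ itself, sum to at most $\frac14$. Then with positive probability none of the events occurs.*

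This is the general Local Lemma with weights $x_A=2\Pr[A]$. Indeed, the product of $1-x_B$ over the neighbors $B$ of $A$ is at least $1-\sum_B x_B\ge\frac12$.

*Proof of Theorem 1.1 (i).* Let $S=8ks$ and $T=T_k(S)$. Let $(q,r)$ attain the maximum in the definition of $T$, and let $p=1-q$. Thus $q^r=1/S$ and $q^rp^{k-r}=1/T$. In particular, $T\ge S$.

Let $F$ be a $(k,s,t)$-formula. From every clause with at least $r$ positive literals, we delete all negative literals. The other clauses stay untouched. It suffices to satisfy the resulting clauses.

Set every variable to false with probability $q$, independently. A clause of the first kind is violated with probability at most $q^r=1/S$. An untouched clause has $i<r$ positive literals. Since $q\ge p$, it is violated with probability
$$
q^ip^{k-i}\le q^rp^{k-r}=1/T\le 1/S .
$$
Negative literals survive only in untouched clauses. Hence, for every variable $x$, the violation probabilities of the clauses containing $x$ or $\bar x$ sum to at most
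$$
\frac sS+\frac tT\le\frac1{4k}.
$$
A clause has at most $k$ variables, so Lemma 2.1 applies. ∎

Why should this simple argument be optimal? It needs just one good pair $(q,r)$. Our unsatisfiable formula will have one layer for each $r=1,\dots,k$. In layer $r$, we choose $q$ so that the permitted positive occurrences are used up. The number of negative occurrences in that layer then turns out to be about $q^{-r}(1-q)^{-(k-r)}$. So the most expensive layer of the construction corresponds to the best pair in the proof above.

From now on, let
$$
n:=4k^3,\qquad K:=12k^3 .
$$

**Lemma 2.2.** *Let $1\le r\le k$ be an integer, let $\frac1{2k}\le\rho\le1$, and let $Y$ be a set of size $n$. There is a family of at most $K\rho^{-r}$ subsets of $Y$, each of size $r$, such that every $U\subseteq Y$ with $|U|\ge\rho n$ contains a member of the family.*

*Proof.* Fix such a set $U$, and note that $\rho n\ge2k^2$. A uniformly random $r$-subset of $Y$ lies in $U$ with probability at least
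$$
\Big(\frac{\rho n-k}{n}\Big)^r\ \ge\ \rho^r\Big(1-\frac{k^2}{\rho n}\Big)\ \ge\ \frac{\rho^r}{2}.
$$
Choose $m=\lceil 2n\rho^{-r}\rceil\le K\rho^{-r}$ such subsets independently. The expected number of sets $U$ containing none of them is at most $2^ne^{-m\rho^r/2}\le(2/e)^n<1$. ∎

We will simulate short clauses by $k$-CNF formulas.

**Definition 2.3.** A *$j$-gadget* is a $k$-CNF formula $G$ with distinguished variables $z_1,\dots,z_j$, its *terminals*, such that

- the terminals occur only positively in $G$, and
- every assignment satisfying $G$ satisfies $z_1\vee\dots\vee z_j$.

The other variables of $G$ are *inner* variables. The gadget has *multiplicity at most $M$* if every terminal occurs in at most $M$ clauses.

A single clause is a $k$-gadget of multiplicity $1$ without inner variables. A $0$-gadget is an unsatisfiable formula.

If $G$ is a $j$-gadget and $C$ is a clause with $j$ literals, we write $G[C]$ for a copy of $G$ in which the terminals are replaced by the literals of $C$ and the inner variables by fresh ones. Every assignment satisfying $G[C]$ satisfies $C$. The inner variables of the copy keep their numbers of positive and negative occurrences.

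The next lemma removes $r$ terminals from one gadget with the help of a second one.

**Lemma 2.4.** *Let $\ell\ge0$ and $1\le r,j\le k$ be integers, and let $p,q\ge\frac1{2k}$ with $p+q=1$. Let $G$ be an $(\ell+r)$-gadget of multiplicity at most $M$, and let $G'$ be a $j$-gadget of multiplicity at most $M'$. Then there is an $\ell$-gadget of multiplicity at most $Kq^{-r}M$ in which every inner variable is either a copy of an inner variable of $G$ or $G'$, or a new variable $y$ with*
$$
\mathrm{occ}(y)\le Kq^{-r}M\qquad\text{and}\qquad \mathrm{occ}(\bar y)\le Kp^{-j}M' .
$$

*Proof.* Take terminals $z_1,\dots,z_\ell$ and a set $Y$ of $n$ new variables. Let $\mathcal A$ be the family of $r$-subsets of $Y$ given by Lemma 2.2 for $\rho=q$. Let $\mathcal B$ be the family of $j$-subsets given by Lemma 2.2 for $\rho=p$. Our gadget is

$$
\bigwedge_{A\in\mathcal A}G\Big[z_1\vee\dots\vee z_\ell\vee\bigvee_{y\in A}y\Big]\ \ \wedge\ \ \bigwedge_{B\in\mathcal B}G'\Big[\bigvee_{y\in B}\bar y\Big]. \tag{2}
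$$

Consider an assignment that sets all $z_i$ to false. If at least $qn$ variables of $Y$ are false, then some $A\in\mathcal A$ consists of false variables, and the corresponding copy of $G$ is violated. Otherwise at least $pn$ variables of $Y$ are true. Then some $B\in\mathcal B$ consists of true variables, and a copy of $G'$ is violated. Hence (2) is an $\ell$-gadget.

The literals $z_i$ and $y$ occur only in the $|\mathcal A|\le Kq^{-r}$ copies of $G$, at most $M$ times in each. The literals $\bar y$ occur only in the $|\mathcal B|\le Kp^{-j}$ copies of $G'$, at most $M'$ times in each. ∎

The point is that the terminals do not appear in the second half of (2). The multiplicity of the new gadget therefore does not depend on $G'$. We can put each gadget in the place of $G'$ to build the next one, and no losses accumulate.

*Proof of Theorem 1.1 (ii).* Let $S=s/K$, so $2\le S\le2^k$ and $t\ge 2kK^2\,T_k(S)$. For $r=0,1,\dots,k$, we construct a $(k-r)$-gadget $G_r$ such that

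- $G_r$ has multiplicity at most $K\min(S,2^r)$, and
- every inner variable of $G_r$ occurs at most $s$ times positively and at most $t$ times negatively.

Then $G_k$ is the desired formula. We let $G_0$ be a single clause. For $r\ge1$, set
$$
q:=\max\big(\tfrac12,\ S^{-1/r}\big),\qquad p:=1-q .
$$
We record three facts.

1. We have $q^{-r}=\min(S,2^r)$.
2. We have $p\ge 1-2^{-1/k}\ge\frac1{2k}$, because $S\ge2$ and $r\le k$.
3. We have $q^{-r}p^{-(k-r)}\le T_k(S)$. If $q=\frac12$, the left side is $2^k$. Otherwise $q^{-r}=S$, and $(q,r)$ is one of the pairs in the definition of $T_k(S)$.

Apply Lemma 2.4 with $G=G_0$, $G'=G_{r-1}$, $\ell=k-r$ and $j=k-r+1$, and call the result $G_r$. By fact 1, its multiplicity is at most $K\min(S,2^r)\le s$, and the same bound holds for $\mathrm{occ}(y)$ for every new variable $y$. Furthermore,
$$
\mathrm{occ}(\bar y)\ \le\ Kp^{-(k-r+1)}\cdot K\min(S,2^{r-1})\ \le\ \frac{K^2}{p}\,q^{-r}p^{-(k-r)}\ \le\ 2kK^2\,T_k(S)\ \le\ t .
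$$
All other inner variables are copies of inner variables of $G_{r-1}$. This completes the induction. ∎

## 3. Proof of Theorem 1.2

We have to evaluate $T_k$. For $\frac12\le q<1$, write
$$
p=1-q,\qquad u=-\ln q,\qquad v=-\ln p,\qquad H=qu+pv .
$$
Let $\sigma=\frac1k\ln s\in(0,\ln2)$. The constraint $q^{-r}=s$ means $r=k\sigma/u$, and then
$$
\tfrac1k\ln\big(q^{-r}p^{-(k-r)}\big)=\Phi(q,\sigma):=\sigma+v\Big(1-\frac\sigma u\Big).
$$
The constraint $r\le k$ means $u\ge\sigma$. We may drop it, since $u<\sigma$ implies $\Phi(q,\sigma)<\sigma<\ln 2=\Phi(\frac12,\sigma)$. Thus
$$
T_k(s)=e^{k\varphi(\sigma)},\qquad\text{where}\quad \varphi(\sigma):=\max_{1/2\le q<1}\Phi(q,\sigma). \tag{3}
$$

**Lemma 3.1.** *For $1<a<2$, the number $\beta(a)$ is well defined, and $\varphi(\ln a)=\ln\beta(a)$.*

*Proof.* Let $\gamma(q):=qu^2/H$. We first show that $\gamma$ is strictly decreasing on $[\frac12,1)$. Since $p/q=e^u-1$, we have
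$$
\frac1{\gamma(q)}=\frac1u+v\cdot\frac{e^u-1}{u^2}.
$$
As $q$ grows, $u$ decreases from $\ln 2$ to $0$, and $v$ increases. The function $(e^u-1)/u^2$ is decreasing on $(0,1)$, because its derivative has the sign of $u-2(1-e^{-u})\le u^2-u<0$. So $1/\gamma$ is strictly increasing in $q$, and it tends to infinity. Hence $\gamma$ decreases from $\gamma(\frac12)=\frac12\ln2$ to $0$. In particular, the first equation in (1) has a unique solution for $1<a<\sqrt2$.

Now differentiate, using $du/dq=-1/q$ and $dv/dq=1/p$:
$$
\frac{\partial\Phi}{\partial q}=\frac1p\Big(1-\frac\sigma u\Big)-\frac{v\sigma}{qu^2}=\frac{H}{pqu^2}\big(\gamma(q)-\sigma\big).
$$
If $\sigma\ge\frac12\ln2$, this is never positive, so $\varphi(\sigma)=\Phi(\frac12,\sigma)=\ln2$. If $\sigma<\frac12\ln2$, the maximum is attained at the unique $q$ with $\gamma(q)=\sigma$. There,
$$
\Phi=\frac{qu^2}{H}+v\Big(1-\frac{qu}{H}\Big)=\frac{qu^2+pv^2}{H},
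$$
which is the second equation in (1). ∎

Fix $1<a<2$ and let $s=a^k$. For large $k$, both parts of Theorem 1.1 apply, and give
$$
\Big\lfloor\frac{T_k(8ks)}{8k}\Big\rfloor\ \le\ f_k(s)\ \le\ 288k^7\,T_k\Big(\frac s{12k^3}\Big).
$$
The function $\varphi$ is a maximum of affine functions of $\sigma$. It is therefore convex, and hence Lipschitz in a neighborhood of $\ln a$. Multiplying or dividing $s$ by a polynomial in $k$ changes $\sigma$ by $O(\frac{\ln k}{k})$. By (3), this changes $T_k(s)$ by a factor polynomial in $k$. Since $T_k(a^k)=\beta(a)^k$ by Lemma 3.1, the theorem follows. ∎

## 4. Proof of Theorem 1.3

In Section 2, each gadget was built from plain clauses in one step. Now we remove terminals in several steps. In early steps the multiplicity is small, so the new variables have few positive occurrences and can afford many negative ones. Later steps have to be more balanced.

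Let $b:=0.792$, and note that $e^b<2.208$. We call a pair $(\lambda,\mu)$ with $0\le\lambda\le1$ and $\mu\ge0$ *achievable* if there is a constant $c$ such that for all sufficiently large $k$, there is a $\lceil\lambda k\rceil$-gadget

- of multiplicity at most $k^ce^{\mu k}$,
- in which every inner variable causes at most $k^ce^{bk}$ conflicts.

A single clause shows that $(1,0)$ is achievable. Increasing $\mu$ preserves achievability. To prove the theorem, it suffices to show that $(0,b/2)$ is achievable.

For $v>0$, let $g(v):=-\ln(1-e^{-v})$. We have two ways to remove terminals.

**Lemma 4.1.** *Let $(\lambda,\mu)$ be achievable, and let $0<x\le\lambda$.*

*(a) If $\mu+x\ln2\le b/2$, then $(\lambda-x,\ \mu+x\ln2)$ is achievable.*

*(b) Let $(\alpha,b/2)$ be achievable with $\alpha>0$, and let $v>0$. If $\mu+x\,g(v)+\alpha v\le b/2$, then $(\lambda-x,\ \mu+x\,g(v))$ is achievable.*

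*Proof.* Let $G$ be a gadget witnessing $(\lambda,\mu)$, and let $M$ be its multiplicity. Put $\ell=\lceil(\lambda-x)k\rceil$ and $r=\lceil\lambda k\rceil-\ell$. For large $k$, we have $1\le r\le xk+1$.

(a) Take $r$ new variables. Form the conjunction of the formulas $G[z_1\vee\dots\vee z_\ell\vee D]$, where $D$ ranges over all $2^r$ clauses of size $r$ over the new variables. This is an $\ell$-gadget of multiplicity at most $2^rM$. Every new variable causes at most $(2^rM)^2\le k^{O(1)}e^{bk}$ conflicts.

(b) Apply Lemma 2.4 with $p=e^{-v}$ and $q=1-p=e^{-g(v)}$, where $G'$ witnesses $(\alpha,b/2)$ and $j=\lceil\alpha k\rceil$. The resulting multiplicity, and $\mathrm{occ}(y)$ for every new variable $y$, are at most $k^{O(1)}e^{(\mu+xg(v))k}$. Moreover, $\mathrm{occ}(\bar y)\le k^{O(1)}e^{(\alpha v+b/2)k}$. By assumption, the product of these two bounds is at most $k^{O(1)}e^{bk}$. ∎

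The bound $O(3.01^k)$ of [10] amounts to using (a) once and then (b) once, with a larger $b$. We will use (b) many times to turn a gadget of multiplicity about $e^{bk/2}$ into another one with fewer terminals, and then start over. For $w\ge\ln2$, define
$$
I(w):=\int_{\ln2}^{w}\frac{dv}{g(v)},\qquad h(w):=2+I(w)-\frac{2w}{b}.
$$

**Lemma 4.2.** *Let $(\alpha,b/2)$ be achievable, where $0<\alpha<\frac b{2\ln2}$, and let $w=\frac b{2\alpha}$. Then $(\alpha',b/2)$ is achievable for every $\alpha'\in[0,1)$ with $\alpha'>\alpha(1-h(w))$.*

*Proof.* Since $2\alpha w/b=1$, the condition on $\alpha'$ says that $\alpha(1+I(w))>1-\alpha'$. So we can choose $w=w_0>w_1>\dots>w_N=\ln2$ such that the Riemann sum
$$
R:=\sum_{i=1}^N\frac{w_{i-1}-w_i}{g(w_i)}
$$
satisfies $\alpha(1+R)\ge1-\alpha'$. Let $\mu_i:=b/2-\alpha w_i$, so $\mu_0=0$.

We start from the pair $(1,0)$. For $i=1,\dots,N$, we apply Lemma 4.1 (b) with
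$$
v=w_i,\qquad x=\frac{\alpha(w_{i-1}-w_i)}{g(w_i)} .
$$
Step $i$ raises the second coordinate from $\mu_{i-1}$ to $\mu_i$. It is allowed because $\mu_i+\alpha w_i=b/2$. Finally, we apply Lemma 4.1 (a) with $x=\alpha$, which is allowed because $\mu_N+\alpha\ln2=b/2$.

The values of $x$ in these steps sum to $\alpha(1+R)\ge1-\alpha'$. We stop as soon as the first coordinate reaches $\alpha'$, decreasing $x$ in the last step we use if necessary. Decreasing $x$ preserves the conditions of Lemma 4.1, and the second coordinate never exceeds $b/2$. ∎

It remains to check that this always makes progress.

**Lemma 4.3.** *We have $h(w)>0.001$ for all $w\ge\ln2$, and $h(w)\to\infty$ as $w\to\infty$.*

*Proof.* For $0\le\xi\le1$, all coefficients of the power series of $(1-p)^\xi$ in $p$, except the constant one, are at most $0$. Hence
$$
\frac{p}{-\ln(1-p)}=\int_0^1(1-p)^\xi\,d\xi=1-\frac p2-p^2\,\psi(p),
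$$
where $\psi$ is a power series with nonnegative coefficients. For $0<p\le\frac12$, we thus have $\psi(p)\le\psi(\frac12)=3-\frac2{\ln2}<\frac18$. Substituting $p=e^{-v}$ gives
$$
\frac1{g(v)}\ \ge\ e^v-\frac12-\frac{e^{-v}}8\qquad\text{for } v\ge\ln2 .
$$
By integrating, we obtain
$$
h(w)\ \ge\ h_0(w):=e^w+\frac{e^{-w}}8-\frac{w-\ln2}2-\frac1{16}-\frac{2w}b .
$$
The right side tends to infinity. For $w\ge\ln2$ we have $h_0''(w)\ge2$. Furthermore,
$$
h_0(\ln3)=3+\tfrac1{24}-\tfrac12\ln\tfrac32-\tfrac1{16}-\tfrac{2\ln3}{0.792}>0.00216
$$
and
$$
|h_0'(\ln3)|=\big|3-\tfrac1{24}-\tfrac12-\tfrac2{0.792}\big|<0.067 .
$$
Taylor's theorem now yields $h_0(w)>0.00216-0.067^2/4>0.001$ for all $w\ge\ln2$. ∎

We can now finish the proof. By Lemma 4.1 (a), applied to $(1,0)$, the pair $(\alpha_0,b/2)$ is achievable for $\alpha_0=1-\frac b{2\ln2}$. Note that $0<\alpha_0<0.43<\frac b{2\ln2}$. By Lemmas 4.2 and 4.3, the pair $(\alpha_i,b/2)$ is achievable for $\alpha_i=0.999^i\alpha_0$ and every $i$. For some $i$, we have $h\big(\frac b{2\alpha_i}\big)>1$, and Lemma 4.2 allows us to choose $\alpha'=0$. So $(0,b/2)$ is achievable. This gives unsatisfiable $k$-CNF formulas in which every variable causes at most $k^{O(1)}\cdot2.208^k$ conflicts, which is less than $2.21^k$ for large $k$. ∎

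## 5. Open Problems

We made no effort to optimize the polynomial factors in Theorem 1.1. What is the right one? In particular, is $f_k(a^k)=\Theta(2^k/k)$ for $\sqrt2<a<2$, as the result of [6] might suggest? Polynomial factors matter more when $s$ itself is small, and our bounds do not determine $f_k(s)$ for constant $s$.

How many conflicts must some variable of an unsatisfiable $k$-CNF formula cause? We do not expect $2.21^k$ to be optimal. In Lemma 2.4, one could add some of the terminals to the second half of (2) as well, and our proof does so only in the balanced step of Lemma 4.1 (a). A matching lower bound would presumably need biases that depend on more than the numbers of occurrences of each variable.
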